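\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\par\noindent{\bf Proof:\/}}{\hfill$\square$\vskip .3cm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\toro}{\mathfrak t}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{An elementary proof of convexity\\ for the multi-valued momentum map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symplectic torus action on a closed connected manifold has a momentum map on a covering of the manifold; by a theorem of Benoist and Giacobbe its image is the product of a convex polytope and a vector space. We give a short and self-contained proof. It needs no Morse theory, no normal form along orbits and no information on the fibers of the momentum map. The theorem of Atiyah, Guillemin and Sternberg on the image of a Hamiltonian action is not assumed, and comes out as a special case. The main step is an elementary procedure that lowers a path by a fixed amount.
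\end{abstract}

\tableofcontents

\section{Introduction}

Let a torus $T$ act on a closed connected symplectic manifold $M$, preserving the symplectic form. Each vector of the Lie algebra $\toro$ then determines a closed 1-form on $M$, its Hamiltonian. If all these forms are exact, their primitives make up a momentum map from $M$ to $\toro^*$, and M.F. Atiyah \cite{aty}, V. Guillemin and S. Sternberg \cite{gs82} proved that its image is a convex polytope.

In general the primitives exist only on a covering $\wt M$. The image of the resulting map $\wt\mu:\wt M\to\toro^*$ was determined independently by Y. Benoist \cite{bns} and A. Giacobbe \cite{gia}: the vectors with exact Hamiltonian form the Lie algebra of a subtorus, and the image is the momentum polytope of that subtorus times a vector space. This is the theorem we prove again, as Theorem \ref{main}. The obstacle is that the periods of the Hamiltonians need not be discrete, so that $\wt\mu$ may be neither proper nor closed.

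The closest earlier argument is Giacobbe's.\footnote{Numbers of statements in \cite{gia} refer to the arXiv version, where the main result is Theorem 3.12. The extension to non-Abelian groups and the stability theorem of that paper are not treated here.} It rests on three substantial results: a symplectic normal form along possibly non-isotropic orbits (Lemma 2.5 there), a theorem on the minima of closed Morse-Bott 1-forms (Theorem 3.5, whose proof is left to another paper because of its length), and the Hamiltonian convexity theorem. P. Sleewaegen \cite{slw} has a short argument for a cylinder-valued version. He first replaces the symplectic form by an integral one, which changes the momentum map, and he too relies on the Hamiltonian theorem and on Morse-Bott theory. The known way around Morse theory is the local-to-global principle of Condevaux, Dazord and Molino \cite{cdm}, developed for proper maps in \cite{hnp,bk}, for closed maps in \cite{bor} and in an abstract setting in \cite{rs}. It passes through an auxiliary space or distance, usually built from the components of the fibers, and through the existence of geodesics there. Tools of this kind also appear in \cite{bns}.\footnote{For the methods of \cite{bns} we rely on the account in \cite{bor}.}

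We keep the plan that Giacobbe took from Guillemin and Sternberg: the image is locally a wedge, and a local minimum of a Hamiltonian is an absolute minimum. None of the machinery just listed is needed to carry it out. The wedge comes from the Darboux theorem at a fixed point and the submersion theorem. For the minima we show that a path from a local minimum to a lower point can always be lowered by the same $\ve>0$, which is absurd. Finally, the image of $\wt\mu$ lies at positive distance from the rest of its convex hull, so that there is no rest. In the last two steps the quantity to be bounded is invariant under deck transformations. Compactness of $M$ therefore suffices, and it makes no difference whether the periods are discrete.

\section{Normalization at a fixed point}

Throughout, $(M,\Omega)$ is a closed connected symplectic manifold with a symplectic action of a torus $T$. The action need not be effective, nor its orbits isotropic. For $\xi\in\toro$ let $X_\xi$ be the fundamental vector field and
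$$
\tau_\xi=\Omega(-,X_\xi)
$$
the Hamiltonian. These forms are the components of a closed $\toro^*$-valued 1-form $\tau$. The local momentum map $\mu_p$ is the primitive of $\tau$ near $p$ that vanishes at $p$.

A weight of a subtorus $H$, with Lie algebra $\h$, is a covector $\alpha\in\h^*$ such that $\exp\xi\mapsto e^{i\langle\alpha,\xi\rangle}$ is a character of $H$. The one normal form we use is the classical equivariant Darboux theorem \cite{gs82,gs84}. For completeness we recall its proof, due to Moser and Weinstein.

\begin{lemma}\label{darboux}
Let $H\subset T$ be a subtorus that fixes $p$. There are coordinates $(z,w)\in\C^k\times\C^l$ centered at $p$, and nonzero weights $\alpha_1,\dots,\alpha_k$ of $H$, such that:

\noindent
$\bullet$ $\Omega$ is the standard symplectic form;

\noindent
$\bullet$ for $\xi\in\h$, the element $\exp\xi$ multiplies $z_j$ by $e^{i\langle\alpha_j,\xi\rangle}$ and fixes $w$;

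\noindent
$\bullet$ the restriction to $\h$ of the local momentum map is
\begin{equation}\label{model}
\mu_p(z,w)|_\h=\frac12\sum_j|z_j|^2\alpha_j .
\end{equation}
\end{lemma}

\begin{proof}
The exponential map of an invariant metric reduces us to the linear action of $H$ on a ball in $T_pM$. Let $\Omega_0$ be the constant form equal to $\Omega$ at the origin. The radial homotopy formula gives an invariant 1-form $\sigma$, zero at the origin, with $d\sigma=\Omega-\Omega_0$. Near the origin the equation $(\Omega_0+t\,d\sigma)(Y_t,-)=-\sigma$ defines invariant vector fields $Y_t$, $0\le t\le1$, that vanish at the origin. Their flow at time one is equivariant and pulls $\Omega$ back to $\Omega_0$. Now choose an invariant complex structure compatible with $\Omega_0$, and a unitary basis of common eigenvectors of $H$. In the resulting coordinates $\tau_\xi=\frac12\sum_j\langle\alpha_j,\xi\rangle\,d|z_j|^2$ for $\xi\in\h$, which gives (\ref{model}).
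\end{proof}

\section{Convexity for torus actions}

\subsection{Local convexity}

Let $p$ be any point of $M$. In this subsection we apply Lemma \ref{darboux} to the identity component $H$ of its stabilizer, so that $\h=\{\xi\in\toro\mid X_\xi(p)=0\}$. The wedge at $p$ is
$$
W_p=\Big\{\lambda\in\toro^*\ \Big|\ \lambda|_\h=\sum_j s_j\alpha_j\ \mbox{ for some } s_j\ge0\Big\}.
$$
It is a finitely generated convex cone, hence closed. The next lemma is the local convexity theorem of Guillemin and Sternberg \cite{gs82,gs84}. Its proof does not use invariance of $\mu_p$, and so non-isotropic orbits need no special treatment.

\begin{lemma}\label{wedge}
The map $\mu_p$ sends every sufficiently small neighborhood of $p$ onto a neighborhood of $0$ in $W_p$.
\end{lemma}

\begin{proof}
By (\ref{model}) the values of $\mu_p$ lie in $W_p$. Write $\toro=\h\oplus\m$ and let $\nu=\mu_p|_\m$. For $0\ne\eta\in\m$ the vector $X_\eta(p)$ is nonzero, and it is fixed by $H$ because $T$ is Abelian. So it lies in the symplectic subspace $\{z=0\}$ of $T_pM$, and $\langle d_p\nu,\eta\rangle=\Omega(-,X_\eta(p))$ is not zero on that subspace. Thus $d_p\nu$ maps $\{z=0\}$ onto $\m^*$, and $(z,\nu)$ is a submersion at $p$. In any neighborhood of $p$ we can therefore give $z$ and $\nu$ any sufficiently small values, independently of each other.

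It remains to see that a small element of the cone generated by the $\alpha_j$ can be written with small coefficients $s_j=\frac12|z_j|^2$. By Carath\'eodory's theorem it is a nonnegative combination of a linearly independent subfamily. There are finitely many such subfamilies, and for each of them the coefficients depend linearly on the element.
\end{proof}

About a single Hamiltonian we need only the following property. Here and below minima are not required to be strict.

\begin{defi}\label{deftame}
A closed 1-form is tame if every point has a simply connected open neighborhood $U$ on which a primitive $g$ satisfies:

\noindent
{\rm(a)} any $x,y\in U$ are joined by a path in $U$ on which $g\le\max\{g(x),g(y)\}$;

\noindent
{\rm(b)} every local minimum of $g$ is an absolute minimum of $g$ on $U$.
\end{defi}

\begin{lemma}\label{tame}
Every Hamiltonian $\tau_\xi$ is tame.
\end{lemma}

\begin{proof}
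If $\tau_\xi(p)\ne0$, take a coordinate ball around $p$ in which $g$ is the first coordinate. Segments give (a), and there are no local minima.

If $\tau_\xi(p)=0$ then $\xi\in\h$. After rescaling and regrouping the complex coordinates, (\ref{model}) gives
$$
g(u,v,\zeta)=|u|^2-|v|^2 ,
$$
where any of the three groups of variables may be absent. Let $U$ be a product of three balls centered at the origin. A local minimum can occur only if $v$ is absent and $u=0$, which gives (b). For (a), shrink the coordinates $u$ and $\zeta$ of both points to zero; this does not increase $g$. We are left with two points $v,v'$ of a ball, say with $|v|\le|v'|$. Move $v$ outwards along a ray to the sphere of radius $|v'|$, and then along that sphere to $v'$. This is possible because spheres in a complex vector space are connected, and again $g$ does not increase.
\end{proof}

\subsection{Minima of closed 1-forms}

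The following theorem takes the place of Morse-Bott theory.

\begin{thm}\label{minimum}
Let $\beta$ be a tame closed 1-form on a closed connected manifold $M$, and let $f$ be a primitive of $\beta$ on a connected regular covering $\wt M$. Every local minimum of $f$ is an absolute minimum. If there is one, $\beta$ is exact.
\end{thm}

\begin{proof}
Call sheets the components of the preimages of the sets $U$ of Definition \ref{deftame}; on each sheet $f$ satisfies (a) and (b). Lift a Riemannian metric from $M$. By the Lebesgue number lemma there is $\delta>0$ such that every path in $M$ shorter than $3\delta$ stays in one of the sets $U$. Hence any two points of $\wt M$ at distance less than $3\delta$ lie in a common sheet. Let $L\subset\wt M$ be the set of local minima of $f$. We claim that, for some $\ve>0$, every $x\in\wt M$ admits a point $x'$ with
\begin{equation}\label{drop}
d(x,x')<\delta\qquad\mbox{and}\qquad\big(\,x'\in L\ \mbox{ or }\ f(x')<f(x)-\ve\,\big).
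\end{equation}
Indeed, for a given $\ve$ the points $x$ that admit such an $x'$ form an open set. This set is invariant under deck transformations, since they are isometries and change $f$ by constants. The sets grow as $\ve$ decreases, and they cover $\wt M$ by the definition of $L$. As $M$ is compact, one of them is all of $\wt M$.

Suppose now that some local minimum is not absolute. Add a constant to $f$ so that its value is $0$. The sets
$$
A=L\cap\{f\ge0\},\qquad B=\{f<0\}
$$
are then nonempty, and $L\subset A\cup B$. Take a path from $A$ to $B$, and let $f\le c$ on it. We construct another path from $A$ to $B$ on which $f\le c-\ve$.

Choose points $x_0\in A,\ x_1,\dots,x_{m-1},\ x_m\in B$ on the path, with $d(x_i,x_{i+1})<\delta$. Set $y_0=x_0$, $y_m=x_m$, and $y_i=x_i'$ for $0<i<m$. Consecutive points $y_i$ are at distance less than $3\delta$, so they lie in a common sheet. Among the pairs $r<s$ with $y_r\in A$ and $y_s\in B$ take one with $s-r$ smallest. For $r<i<s$ the point $y_i$ is neither in $A$ nor in $B$, hence not in $L$, and (\ref{drop}) gives
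$$
f(y_i)<c-\ve .
$$
By (b) we have $f(y_{r+1})\ge f(y_r)\ge0$. So $r+1<s$, and the two ends obey the same bound:
$$
f(y_s)<0\le f(y_r)\le f(y_{r+1})<c-\ve .
$$
Joining $y_r,y_{r+1},\dots,y_s$ by means of (a) we get the required path.

After enough repetitions we have a path that starts in $A$ and on which $f<0$. This contradiction proves the first assertion. For the second, if a deck transformation adds the constant $a$ to $f$, its powers add all the integer multiples of $a$. When $f$ is bounded below this forces $a=0$, and so $f$ descends to $M$.
\end{proof}

\subsection{Periods and rationality}\label{periods}

Integration of $\tau$ along loops is a homomorphism $\pi_1(M)\to\toro^*$. Its image $\Gamma$, the group of periods, is finitely generated and torsion free, hence free Abelian. From now on $\wt M$ is the connected covering defined by its kernel. It is regular, with deck group $\Gamma$, and it is the smallest covering on which all the Hamiltonians are exact.\footnote{For $\xi$ outside countably many hyperplanes, $\langle-,\xi\rangle$ is injective on $\Gamma$. So $\wt M$ is also the smallest covering on which one generic Hamiltonian is exact. Passing to a larger connected covering does not change the image of the momentum map.} The momentum map $\wt\mu:\wt M\to\toro^*$ is a primitive of $\tau$, and
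\begin{equation}\label{deck}
\wt\mu(\gamma\cdot x)=\wt\mu(x)+\gamma\qquad\mbox{for all }\gamma\in\Gamma.
\end{equation}

The subspace $\toro_e=\{\xi\in\toro\mid\tau_\xi\mbox{ is exact}\}$ is the annihilator of $\Gamma$. Hence the kernel of the restriction map $\rho:\toro^*\to\toro_e^*$ is the real span of $\Gamma$, and $\rho\circ\wt\mu$ descends to a map $\mu_e:M\to\toro_e^*$.

\begin{prop}\label{rational}
The subspace $\toro_e$ is the Lie algebra of a subtorus $T_e$. For a dense set of $\xi\in\toro_e$, the function $\langle\mu_e,\xi\rangle$ attains its minimum at a fixed point of $T_e$.
\end{prop}

\begin{proof}
Let $T_e$ be the closure of $\exp\toro_e$, and $\h\supset\toro_e$ its Lie algebra. A nonzero weight of $T_e$ cannot vanish on all of $\toro_e$, and there are countably many weights. So the vectors $\xi\in\toro_e$ on which no nonzero weight vanishes are dense in $\toro_e$. Fix one of them. The group $\exp\R\xi$ is dense in $T_e$, since a proper closed subgroup of a torus lies in the kernel of a nontrivial character.

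Let $p\in M$ be a minimum of $\langle\mu_e,\xi\rangle$. Then $X_\xi(p)=0$, so $T_e$ fixes $p$. Apply Lemma \ref{darboux} with $H=T_e$. The numbers $\langle\alpha_j,\xi\rangle$ are nonnegative because $p$ is a minimum, and nonzero by the choice of $\xi$. Hence $\langle\alpha_j,\eta\rangle>0$ for all $j$ and all $\eta\in\h$ near $\xi$. For these $\eta$ the function $\langle\mu_p,\eta\rangle$ has a local minimum at $p$, so $\tau_\eta$ is exact by Lemma \ref{tame} and Theorem \ref{minimum}. The subspace $\toro_e$ thus contains a nonempty open subset of $\h$, and $\toro_e=\h$.
\end{proof}

So $T_e$ is the largest subtorus whose action is Hamiltonian, and $\mu_e$ is its momentum map. Choose a complementary subtorus $T_c$. Then $T=T_e\times T_c$ and $\toro^*=\toro_e^*\times\toro_c^*$, and $\rho$ is the first projection.

\subsection{Global convexity}

\begin{thm}[Benoist, Giacobbe]\label{main}
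Let a torus $T$ act symplectically on a closed connected symplectic manifold $M$. On the regular covering $\wt M$ of Subsection \ref{periods} all the Hamiltonians are exact, and the momentum map has image
$$
\wt\mu(\wt M)=P\times\toro_c^*,\qquad\mbox{where }P=\mu_e(M)\subset\toro_e^* .
$$
The set $P$ is a convex polytope: the fixed set of $T_e$ has finitely many components $Z_j$, each $\mu_e(Z_j)$ is a point, and $P$ is the convex hull of these points.
\end{thm}

\begin{proof}
Let $C=\wt\mu(\wt M)$ and let $Q$ be its convex hull. By (\ref{deck}) both sets are invariant under translation by $\Gamma$.

Take $x\in\wt M$, above $p\in M$. If $\xi\in\toro$ is nonnegative on $W_p$, then $\langle\wt\mu,\xi\rangle$ has a local minimum at $x$ by Lemma \ref{wedge}. This minimum is absolute by Lemma \ref{tame} and Theorem \ref{minimum}. The closed convex cone $W_p$ is the intersection of the half-spaces $\langle-,\xi\rangle\ge0$ that contain it, so
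$$
Q\subset\wt\mu(x)+W_p .
$$
By Lemma \ref{wedge} again, $C$ contains a neighborhood of $\wt\mu(x)$ in $Q$.

Suppose that $C\ne Q$. The function
$$
x\longmapsto{\rm dist}\big(\wt\mu(x),\,Q\setminus C\big),
$$
for any norm on $\toro^*$, is then continuous and positive. It is invariant under deck transformations, so it descends to $M$ and has a positive lower bound. The convex set $Q$ is thus divided into two nonempty parts at positive distance from each other, which is impossible. Hence $C$ is convex.

For $\lambda\in C$ and $\gamma\in\Gamma$ the set $C$ contains $\lambda+\Z\gamma$, and by convexity $\lambda+\R\gamma$. So $C$ is invariant under the real span of $\Gamma$, which is $\ker\rho=\toro_c^*$. It follows that $C=P\times\toro_c^*$, with $P=\rho(C)=\mu_e(M)$ convex.

Finally, in the coordinates of Lemma \ref{darboux} for $H=T_e$, the fixed set of $T_e$ is $\{z=0\}$ and $\mu_e$ is constant on it. The fixed set is therefore a compact submanifold, with finitely many components $Z_j$, and each is mapped to a point. Let $P'\subset P$ be the convex hull of these points. By Proposition \ref{rational} it is nonempty, and $\langle-,\xi\rangle$ has the same minimum on $P'$ as on $P$ for a dense set of $\xi\in\toro_e$. By continuity this holds for all $\xi\in\toro_e$. Both sets are compact and convex, so $P=P'$.
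\end{proof}

For $\Gamma=0$ this is the convexity theorem of Atiyah, Guillemin and Sternberg. Since Lemma \ref{wedge} applies to arbitrarily small neighborhoods, the proof also shows that $\wt\mu$ is open as a map onto its image.

\section*{Acknowledgments}

Several ideas above are borrowed. Confining the image to each of its local wedges is the method of \cite{gs82}. Its use on the covering, and the use of periods and convexity to fill the factor $\toro_c^*$, are Lemmas 3.13 and 3.14 of \cite{gia}. For Morse-Bott forms without index one, the conclusion of Theorem \ref{minimum} is contained in \cite[Theorem 3.5]{gia}, and for circle actions it goes back to D. McDuff \cite{mcd}. Our proof of it is modeled on G.D. Birkhoff's shortening of curves by subdivision and local replacement \cite{bir}, and on the deformation step of mountain pass arguments; we do not know of an earlier use of this procedure for momentum maps. The rationality of $\toro_e$ is \cite[Proposition 3.11]{gia}, and the argument with a generic vector is that of \cite[Lemma 2.1]{slw}. An open-and-closed argument for the image appears, in the case of discrete periods, in \cite[Theorem 4.1]{slw}.

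\end{document}
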